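\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\mw}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\title{From nonlocal interaction to the porous medium equation:\\ a proof by plane waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burger and Esposito proved that solutions of a nonlocal interaction equation converge to the solution of the quadratic porous medium equation when the kernel localises. We give a shorter proof, in which the limit is taken only against plane waves. These have modulus one and the kernel is non-negative, so the strong convergence required by the nonlinearity follows from a comparison of norms. Plancherel's theorem and Fatou's lemma thereby replace the Aubin--Lions argument, the Sobolev inequalities and the commutator estimate. No moment of the kernel is needed. The same argument gives the corresponding limit for cross-diffusion systems.
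\end{abstract}

\maketitle

\section{Introduction}

This note concerns the passage from the nonlocal interaction equation
\begin{equation}\label{eq:nlie}
\partial_t\rho^\eps=\nabla\cdot(\rho^\eps\nabla W_\eps*\rho^\eps),\qquad W_\eps=V_\eps*V_\eps,\quad V_\eps(x)=\eps^{-d}V(x/\eps),\tag{NLIE}
\end{equation}
to the quadratic porous medium equation
\begin{equation}\label{eq:pme}
\partial_t\rho=\nabla\cdot(\rho\nabla\rho)=\tfrac12\Delta\rho^2\tag{PME}
\end{equation}
on $\Rd$, as $\eps\to0^+$. Burger and Esposito \cite[Theorem 5.1]{BE} established this limit for initial data in $L^2$ with finite second moment, and for kernels which may be pointy and need not have compact support. We give a simpler proof of their theorem, for the same solutions and a larger class of kernels (Theorem \ref{thm:main}). We also treat their extension to two species (Theorem \ref{thm:system}).

The limit underlies deterministic particle methods for diffusion and goes back to Oelschl\"ager \cite{Ol}. Lions and Mas-Gallic \cite{LMG} treated the periodic case, using the fact that the dissipation of the entropy controls the gradient of $v^\eps:=V_\eps*\rho^\eps$. Carrillo, Craig and Patacchini \cite{CCP} worked on $\Rd$ by $\Gamma$-convergence of gradient flows, and the method of \cite{BE} was extended to other nonlinearities in \cite{CEW}. Rates are known under structural assumptions on the kernel \cite{AZ,CEFS,CGS}. Kim and Park \cite{KP} recently treated particle systems with smooth, compactly supported kernels by a modulated free energy.

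The proofs closest to ours are those of \cite{BE} and of Doumic, Hecht, Perthame and Peurichard \cite{DHPP}. The latter develops \cite{LMG} and is the shortest we know. Given the bound on $\nabla v^\eps$, both have to pass to the limit in
\[
\int_0^t\!\!\int_\Rd V_\eps*(\rho^\eps\nabla\varphi)\cdot\nabla v^\eps\,dx\,ds,
\]
and both do so in two stages. First, $v^\eps$ is shown to be strongly compact in space and time, by the Rossi--Savar\'e version of the Aubin--Lions lemma in \cite{BE} and by translation estimates in \cite{DHPP}. Second, the commutator $V_\eps*(\rho^\eps\nabla\varphi)-v^\eps\nabla\varphi$ is shown to vanish in $L^2$. In \cite{BE} this uses a first moment of $V$, a Sobolev embedding and interpolation. In \cite{DHPP} it uses compact support, or a moment of order $(d+2)/2$.

We replace both stages by one observation. It is enough to take $\varphi=e_\xi$, where $e_\xi(x)=e^{-2\pi\ii\xi\cdot x}$. For this choice
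\[
|V_\eps*(e_\xi\rho^\eps)|\le v^\eps,\qquad\text{whereas in the limit}\qquad |e_\xi\rho|=\rho .
\]
Thus the trivial pointwise bound becomes sharp in the limit, and no $L^2$ norm can be lost. Since the Fourier transforms converge pointwise, $V_\eps*(e_\xi\rho^\eps)$ converges strongly to $e_\xi\rho$. This is Lemma \ref{lem:key}. No commutator appears.

We have not found this use of plane waves in the literature. The other ingredients are known. The entropy bound is due to \cite{LMG}, and we obtain it as in \cite{BE}, by the flow interchange argument of \cite{MMS}. A pointwise bound of the above type appears in \cite[Lemma 5.2]{BE}, where it gives boundedness only. The splitting of frequencies is that of Nash \cite{Nash}; see \cite{Pego} for its relation to compactness. Uniqueness for \eqref{eq:pme} is classical and is quoted in \cite{BE}. We include a proof, which combines Ole\u{\i}nik's test function \cite[Chapter 5]{Vaz} with a duality estimate in the spirit of \cite{PS}. No result of \cite{BE} is used.

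\subsection{Structure of the paper}
Section \ref{sec:prelim} contains the definitions and the standard facts we quote. In Section \ref{sec:nlie} we construct the solutions of \eqref{eq:nlie} and derive two bounds. Section \ref{sec:compact} contains the plane wave lemma, and Section \ref{sec:limit} completes the proof of the main theorem. Systems are treated in Section \ref{sec:systems}, and Section \ref{sec:final} comments on the scope of the method.

\section{Notation and preliminaries}\label{sec:prelim}

Our assumption on the kernel is
\begin{equation}\label{ass:V}
V\in W^{1,1}(\Rd)\cap L^\infty(\Rd),\qquad V\ge0,\qquad V(-x)=V(x),\qquad \int_\Rd V\,dx=1.\tag{\textbf{V}}
\end{equation}
The kernels of \cite{BE} satisfy \eqref{ass:V}, since they are bounded, even, locally Lipschitz probability densities with integrable gradient. Both $W_\eps$ and $\nabla W_\eps=\nabla V_\eps*V_\eps$ are convolutions of an $L^1$ function with an $L^\infty$ function, so they are bounded and continuous.

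Fix $T>0$ and put $Q=(0,T)\times\Rd$. For $p=1,2$, let $\mP_p$ be the set of probability measures on $\Rd$ with $m_p(\mu):=\int|x|^p\,d\mu<\infty$, endowed with the Wasserstein distance $d_p$. Narrow convergence means convergence against bounded continuous functions. We identify absolutely continuous measures with their densities, and write $\|\cdot\|$ for the norm of $L^2(\Rd)$. Throughout, $\rho_0\in\mP_2\cap L^2(\Rd)$.

The Fourier transform is $\hat\mu(\xi)=\int e_\xi\,d\mu$. For $f\in L^2(\Rd)$ we set $\|\nabla f\|^2=4\pi^2\int|\eta|^2|\hat f|^2\,d\eta$, which may be infinite. By Plancherel's theorem,
\begin{equation}\label{eq:split}
\|f\|^2\le\int_{|\eta|\le R}|\hat f|^2\,d\eta+\frac{\|\nabla f\|^2}{4\pi^2R^2}\qquad\text{for every }R>0.
\end{equation}
The heat kernel $\gamma_s$ is defined by $\hat\gamma_s(\eta)=e^{-4\pi^2s|\eta|^2}$. The entropy is $\mh[\mu]=\int\mu\log\mu\,dx$, with $\mh[\mu]=+\infty$ if $\mu$ has no density. Note that $\mh[\rho_0]\le\|\rho_0\|^2<\infty$. Jensen's inequality, applied relative to the weights $e^{-\pi|x|^2}$ and $e^{-|x|}$, gives
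\begin{equation}\label{eq:gibbs}
\mh[\mu]\ge-\pi\, m_2(\mu),\qquad \mh[\mu]\ge-m_1(\mu)-C_d .
\end{equation}

The proof of the main theorem quotes two standard facts on Wasserstein spaces.
\begin{itemize}
\item[(F1)] \emph{Ascoli--Arzel\`a} \cite[Section 7.1 and Proposition 3.3.1]{AGS}. The distance $d_p$ is narrowly lower semicontinuous and its closed balls are narrowly compact. Let $\mu^n:[0,T]\to\mP_p$ be curves with a common initial point and $d_p(\mu^n_s,\mu^n_t)\le\omega(|t-s|)+\delta_n$, where $\omega$ is bounded, $\omega(h)\to0$ as $h\to0$, and $\delta_n\to0$. Then a subsequence converges narrowly, for every $t$, to a curve $\mu$ with $d_p(\mu_s,\mu_t)\le\omega(|t-s|)$.
\item[(F2)] \emph{The heat flow is the gradient flow of $\mh$} \cite[Chapter 11]{AGS}, \cite[Section 3]{DS}. The entropy is lower semicontinuous on $(\mP_2,d_2)$. For $\mu,\nu\in\mP_2$ with $\mh[\nu]<\infty$ and $s>0$,
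\[
d_2^2(\gamma_s*\mu,\nu)-d_2^2(\mu,\nu)\le2s\big(\mh[\nu]-\mh[\gamma_s*\mu]\big).
\]
\end{itemize}

The notions of solution are those of \cite{BE}.

\begin{defn}[Weak solution to \eqref{eq:pme}]\label{def:pme}
A weak solution is a curve $\rho\in C([0,T];\mP_2)\cap L^2(0,T;H^1(\Rd))$ such that, for all $\varphi\in C^1_c(\Rd)$ and $t\in[0,T]$,
\[
\int_\Rd\varphi\,d(\rho_t-\rho_0)=-\int_0^t\!\!\int_\Rd\rho_s\,\nabla\varphi\cdot\nabla\rho_s\,dx\,ds.
\]
\end{defn}

\begin{defn}[Weak measure solution to \eqref{eq:nlie}]\label{def:nlie}
A weak measure solution is a narrowly continuous curve $\rho^\eps:[0,T]\to\mP_2$ such that, for all $\varphi\in C^1_c(\Rd)$ and $t\in[0,T]$,
\begin{equation}\label{eq:weak}
\int_\Rd\varphi\,d(\rho^\eps_t-\rho_0)=-\int_0^t\!\!\int_\Rd\nabla\varphi\cdot(\nabla W_\eps*\rho^\eps_s)\,d\rho^\eps_s\,ds.
\end{equation}
\end{defn}

As $\nabla W_\eps$ is odd, \eqref{eq:weak} is equivalent to the symmetrised formulation in \cite{BE}. In both definitions the flux is integrable, so a cut-off extends the identities to all bounded $\varphi\in C^1(\Rd)$ with bounded gradient.

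\section{Estimates for the nonlocal interaction equation}\label{sec:nlie}

The theorem of \cite{BE} concerns the solutions produced by the JKO scheme \cite{JKO} for the energy
\[
\mw_\eps[\mu]=\frac12\int_\Rd W_\eps*\mu\,d\mu=\frac12\|V_\eps*\mu\|^2 .
\]
Given $\eps,\tau>0$, set $\rho^0=\rho_0$ and choose
\begin{equation}\label{eq:jko}
\rho^{n+1}\in\argmin_{\mu\in\mP_2}\Big\{\frac{d_2^2(\mu,\rho^n)}{2\tau}+\mw_\eps[\mu]\Big\},\qquad \rho_\tau(t):=\rho^{\lceil t/\tau\rceil}.
\end{equation}
Minimisers exist by (F1), because $\mw_\eps$ is non-negative and narrowly continuous. We call $\rho^\eps$ a \emph{JKO solution} if, along some sequence $\tau\to0^+$ and for some choice of minimisers, $\rho_\tau(t)\to\rho^\eps_t$ narrowly for every $t\in[0,T]$.

\begin{prop}\label{prop:bounds}
JKO solutions exist for every $\eps>0$. Each of them is a weak measure solution to \eqref{eq:nlie} and satisfies, with $v^\eps=V_\eps*\rho^\eps$,
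\begin{align}
d_2(\rho^\eps_s,\rho^\eps_t)&\le\|\rho_0\|\,|t-s|^{1/2},\label{eq:holder}\\
\int_0^T\|\nabla v^\eps_t\|^2\,dt&\le D:=\mh[\rho_0]+2\pi\big(m_2(\rho_0)+T\|\rho_0\|^2\big).\label{eq:H1}
\end{align}
\end{prop}

\begin{proof}
\emph{Step 1: energy.} Use $\rho^n$ as a competitor in \eqref{eq:jko} and sum over $n$. This gives
\begin{equation}\label{eq:sum}
\sum_{n\ge0}d_2^2(\rho^{n+1},\rho^n)\le2\tau\mw_\eps[\rho_0]\le\tau\|\rho_0\|^2 .
\end{equation}
By Cauchy--Schwarz, $d_2^2(\rho_\tau(s),\rho_\tau(t))\le\|\rho_0\|^2(|t-s|+\tau)$. Existence and \eqref{eq:holder} follow from (F1).

\emph{Step 2: entropy.} Suppose $\mh[\rho^n]<\infty$ and put $v=V_\eps*\rho^{n+1}$. Using $\gamma_s*\rho^{n+1}$ as a competitor, and then (F2), we obtain
\[
\int_\Rd\frac{1-e^{-8\pi^2s|\eta|^2}}{2s}\,|\hat v|^2\,d\eta=\frac{\mw_\eps[\rho^{n+1}]-\mw_\eps[\gamma_s*\rho^{n+1}]}{s}\le\frac{\mh[\rho^n]-\mh[\gamma_s*\rho^{n+1}]}{\tau}.
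\]
As $s\downarrow0$, the left-hand side increases to $\|\nabla v\|^2$. Since $\mh$ is lower semicontinuous, $\mh[\rho^{n+1}]+\tau\|\nabla v\|^2\le\mh[\rho^n]$. By induction this holds for all $n$. Summing, and using \eqref{eq:gibbs} and Step 1,
\[
\int_0^T\|\nabla V_\eps*\rho_\tau(t)\|^2\,dt\le\mh[\rho_0]+\pi\, m_2(\rho_\tau(T))\le D+2\pi\tau\|\rho_0\|^2 .
\]
The Fourier transforms converge pointwise as $\tau\to0^+$, so Fatou's lemma gives \eqref{eq:H1}.

\emph{Step 3: the equation.} Fix $\varphi\in C^\infty_c(\Rd)$. The functional $B[\mu]=\int\nabla\varphi\cdot(\nabla W_\eps*\mu)\,d\mu$ is bounded and narrowly continuous. If $\lambda$ is an optimal plan from $\rho^n$ to $\rho^{n+1}$, the function
\[
\sigma\mapsto\frac1{2\tau}\int|y+\sigma\nabla\varphi(y)-x|^2\,d\lambda(x,y)+\mw_\eps\big[(\mathrm{id}+\sigma\nabla\varphi)_\#\rho^{n+1}\big]
\]
is minimal at $\sigma=0$. Hence $\int(y-x)\cdot\nabla\varphi(y)\,d\lambda=-\tau B[\rho^{n+1}]$, and by Taylor's formula
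\[
\Big|\int_\Rd\varphi\,d(\rho^{n+1}-\rho^n)+\tau B[\rho^{n+1}]\Big|\le\|\nabla^2\varphi\|_\infty\, d_2^2(\rho^{n+1},\rho^n).
\]
By \eqref{eq:sum} these errors add up to $O(\tau)$. Summing over $n$ and letting $\tau\to0^+$ gives \eqref{eq:weak}, which extends to $\varphi\in C^1_c(\Rd)$ by mollification.
\end{proof}

\section{Compactness along plane waves}\label{sec:compact}

The next lemma is the core of the proof. It does not use the equation.

\begin{lem}\label{lem:key}
Let $\eps_n\to0^+$. Let $\mu^n$ and $\mu$ be narrowly continuous curves of probability measures on $[0,T]$, with $\mu^n_t\to\mu_t$ narrowly for every $t$. Suppose that $v^n=V_{\eps_n}*\mu^n$ satisfies $\int_0^T\|\nabla v^n_t\|^2\,dt\le D$ for all $n$. Then $\mu\in L^2(0,T;H^1(\Rd))$ and, for every $\xi\in\Rd$,
\[
V_{\eps_n}*(e_\xi\mu^n)\to e_\xi\mu\ \text{ strongly in }L^2(Q),\qquad \nabla v^n\rightharpoonup\nabla\mu\ \text{ weakly in }L^2(Q).
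\]
\end{lem}

\begin{proof}
All norms in this proof are those of $L^2(Q)$. The Fourier transform in space of $V_{\eps_n}*(e_\xi\mu^n)$ is
\[
f_n(t,\eta)=\hat V(\eps_n\eta)\,\hat\mu^n_t(\eta+\xi).
\]
It is bounded by $1$ and converges pointwise to $f(t,\eta)=\hat\mu_t(\eta+\xi)$. In particular, $\hat v^n\to\hat\mu$ pointwise and boundedly. Fatou's lemma shows that $|\eta|\hat\mu\in L^2(Q)$, and as $|\hat\mu|\le1$ we get $\mu\in L^2(0,T;H^1(\Rd))$.

Since $V$ and $\mu^n$ are non-negative and $|e_\xi|=1$, we have $|V_{\eps_n}*(e_\xi\mu^n)|\le v^n$. Therefore, by \eqref{eq:split},
\[
\|f_n\|^2\le\|v^n\|^2\le\int_0^T\!\!\int_{|\eta|\le R}|\hat v^n|^2\,d\eta\,dt+\frac{D}{4\pi^2R^2}.
\]
Let $n\to\infty$ by dominated convergence, and then $R\to\infty$. Since $f$ is a translate of $\hat\mu$,
\[
\limsup_{n\to\infty}\|f_n\|\le\|\hat\mu\|=\|f\|.
\]
Now Fatou's lemma, applied to $2|f_n|^2+2|f|^2-|f_n-f|^2\ge0$, gives $\|f_n-f\|\to0$. This is the first claim. For $\xi=0$ it says that $v^n\to\mu$ in $L^2(Q)$, and the second claim follows because $\nabla v^n$ is bounded in $L^2(Q)$.
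\end{proof}

\section{The quadratic porous medium limit}\label{sec:limit}

\subsection{Uniqueness}
Every weak solution to \eqref{eq:pme} belongs to the class in the following lemma, since $\rho\nabla\rho=\frac12\nabla\rho^2$ for $\rho\in H^1(\Rd)$.

\begin{lem}\label{lem:unique}
There is at most one non-negative $u\in L^2(Q)$ such that $u_t=\rho_0+\frac12\Delta\int_0^tu_s^2\,ds$ in the sense of distributions for almost every $t$.
\end{lem}

\begin{proof}
Let $g\in L^1(Q)$ be real and $G_t=\int_0^tg_s\,ds$. For $\delta>0$, Parseval's formula and $\partial_s\hat G=\hat g$ give
\begin{equation}\label{eq:oleinik}
\int_0^t\!\!\int_\Rd(\gamma_\delta*\Delta G_s)\,g_s\,dx\,ds=-2\pi^2\int_\Rd|\eta|^2\,\hat\gamma_\delta\,|\hat G_t|^2\,d\eta\le0 .
\end{equation}
We apply this twice. First take $g=u^2/2$, so that $\Delta G=u-\rho_0$. For almost every $t$, the function $\hat G_t$ is bounded and $|\eta|^2\hat G_t\in L^2$, so $G_t\in L^2(\Rd)$. Then \eqref{eq:oleinik} gives
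\[
\frac12\int_0^t\!\!\int_\Rd(\gamma_\delta*u)\,u^2\,dx\,ds\le\int_\Rd(\gamma_\delta*\rho_0)\,G_t\,dx\le\|\rho_0\|\,\|G_t\|.
\]
By Fatou's lemma, $u\in L^3((0,t)\times\Rd)$ for every $t<T$. Next let $\tilde u$ be another solution and take $g=(u^2-\tilde u^2)/2$. On $(0,t)\times\Rd$ we have $g\in L^{3/2}$ and $\Delta G=u-\tilde u\in L^3$, so we may let $\delta\to0$ in \eqref{eq:oleinik}. We obtain $\int_0^t\!\int(u-\tilde u)^2(u+\tilde u)\,dx\,ds\le0$, whence $u=\tilde u$.
\end{proof}

\subsection{Convergence}

\begin{thm}\label{thm:main}
Assume \eqref{ass:V} and let $\rho_0\in\mP_2\cap L^2(\Rd)$. For each $\eps>0$, let $\rho^\eps$ be any JKO solution to \eqref{eq:nlie}. Then \eqref{eq:pme} has a unique weak solution $\rho$, and $\rho^\eps_t\to\rho_t$ narrowly for every $t\in[0,T]$ as $\eps\to0^+$. Moreover, $V_\eps*\rho^\eps\to\rho$ in $L^2(Q)$.
\end{thm}

\begin{proof}
By \eqref{eq:holder} and (F1), every sequence $\eps\to0^+$ has a subsequence along which $\rho^\eps_t\to\rho_t$ narrowly for all $t$, with $\rho\in C([0,T];\mP_2)$. By \eqref{eq:H1}, Lemma \ref{lem:key} applies, and $\rho\in L^2(0,T;H^1(\Rd))$.

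Take $\varphi=e_\xi$ in \eqref{eq:weak}. Since $\nabla W_\eps*\rho^\eps=V_\eps*\nabla v^\eps$ and $V$ is even,
\begin{equation}\label{eq:mode}
\hat\rho^\eps_t(\xi)-\hat\rho_0(\xi)=2\pi\ii\,\xi\cdot\int_0^t\!\!\int_\Rd\big(V_\eps*(e_\xi\rho^\eps_s)\big)\,\nabla v^\eps_s\,dx\,ds .
\end{equation}
By Lemma \ref{lem:key}, the first factor converges strongly and the second weakly in $L^2(Q)$. Hence
\[
\hat\rho_t(\xi)-\hat\rho_0(\xi)=2\pi\ii\,\xi\cdot\hat J_t(\xi),\qquad J_t:=\int_0^t\rho_s\nabla\rho_s\,ds\in L^1(\Rd;\Rd),
\]
for all $\xi$ and $t$. This says that $\rho_t-\rho_0=\nabla\cdot J_t$ in the sense of distributions. As $J_t$ is integrable, mollification allows test functions in $C^1_c(\Rd)$, so $\rho$ is a weak solution. It is the only one, by Lemma \ref{lem:unique} and continuity in time. Therefore the whole family converges. The last assertion is the case $\xi=0$ of Lemma \ref{lem:key}.
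\end{proof}

\section{Cross-diffusion systems}\label{sec:systems}

We now consider, for $i=1,2$, the limit from
\begin{equation}\label{eq:nlis}
\partial_t\rho^\eps_i=\nabla\cdot\Big(\rho^\eps_i\sum_{j=1}^2A_{ij}\nabla K^\eps_{ij}*\rho^\eps_j\Big),\qquad K^\eps_{ij}=V^\eps_i*U^\eps_{ij}*V^\eps_j,\tag{NLIS}
\end{equation}
to
\begin{equation}\label{eq:cds}
\partial_t\rho_i=\nabla\cdot\Big(\rho_i\sum_{j=1}^2A_{ij}\nabla\rho_j\Big),\tag{CDS}
\end{equation}
with initial data $\rho^0_i\in\mP_2\cap L^2(\Rd)$. Here $V_1,V_2$ satisfy \eqref{ass:V} and, as in \cite{BE}, belong to $H^1(\Rd)$. Further, $U_{11}=U_{22}=\delta_0$, while $U_{12}$ and $U_{21}$ are probability measures. The superscript $\eps$ denotes the push-forward under $x\mapsto\eps x$. We assume
\begin{equation}\label{ass:A}
A_{12},A_{21}\ge0,\qquad\kappa:=\min\{A_{11},A_{22}\}-\tfrac12(A_{12}+A_{21})>0.\tag{\textbf{A}}
\end{equation}
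This is the assumption of \cite{BE}, read with both cross coefficients non-negative, as they are in the proof of \cite[Lemma 6.1]{BE}. Solutions are defined componentwise as in Definitions \ref{def:pme} and \ref{def:nlie}, with the fluxes of \eqref{eq:cds} and \eqref{eq:nlis}.

\subsection{Estimates for the nonlocal system}
The second derivatives of $K^\eps_{ij}$ are bounded and continuous, because $\nabla V_i\in L^2$. Solutions therefore exist by the usual fixed point argument \cite{Dob}, and they can be estimated along characteristics. We need neither a time discretisation nor an energy bound. We write
\[
v^\eps_i=V^\eps_i*\rho^\eps_i,\qquad q^\eps_i=\sum_jA_{ij}\,U^\eps_{ij}*\nabla v^\eps_j .
\]

\begin{prop}\label{prop:system}
There are a constant $D$ and a modulus of continuity $\omega$, independent of $\eps$, such that every weak measure solution to \eqref{eq:nlis} satisfies
\[
\int_0^T\|\nabla v^\eps_i\|^2\,dt\le D,\qquad d_1(\rho^\eps_{i,s},\rho^\eps_{i,t})\le\omega(|t-s|),\qquad i=1,2.
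\]
\end{prop}

\begin{proof}
We omit $\eps$ and put $g^2=\|\nabla v_1\|^2+\|\nabla v_2\|^2$, which for fixed $\eps$ is a bounded function of time. The velocity $b_i=-V_i*q_i$ and its gradient are bounded and continuous. For such a velocity, any narrowly continuous solution of the continuity equation is the push-forward of its initial value by the flow $X_{i,t}$ of $b_i$ \cite[Proposition 8.1.8]{AGS}. Since $\log\det\nabla X_{i,t}=\int_0^t(\nabla\cdot b_i)(s,X_{i,s})\,ds$, a change of variables gives
\[
\mh[\rho^0_i]-\mh[\rho_{i,T}]=\int_0^T\!\!\int_\Rd\nabla\cdot b_i\,d\rho_i\,dt=\int_0^T\!\!\int_\Rd q_i\cdot\nabla v_i\,dx\,dt.
\]
Convolution with $U_{ij}$ is a contraction in $L^2$. Summing over $i$, and using \eqref{ass:A} and \eqref{eq:gibbs}, we obtain
\begin{equation}\label{eq:sys1}
\kappa\int_0^Tg^2\,dt\le C+\sum_id_1(\rho^0_i,\rho_{i,T}).
\end{equation}
On the other hand, $\int|b_i|\,d\rho_i\le\int v_i|q_i|\,dx\le Cg\|v_i\|$, and \eqref{eq:split} gives $\|v_i\|\le CR^{d/2}+g/R$ for every $R>0$. Thus, for every $\delta>0$ and $s<t$,
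\begin{equation}\label{eq:sys2}
\sum_id_1(\rho_{i,s},\rho_{i,t})\le\sum_i\int_s^t\!\!\int_\Rd|b_i|\,d\rho_i\,dr\le\delta\int_s^tg^2\,dr+C_\delta(t-s).
\end{equation}
None of the constants depends on $\eps$. Inserting \eqref{eq:sys2} with $\delta=\kappa/2$ into \eqref{eq:sys1} gives $\int_0^Tg^2\,dt\le D$. Then \eqref{eq:sys2} gives the second claim, with $\omega(h)=\inf_{\delta>0}(\delta D+C_\delta h)$.
\end{proof}

\subsection{The local limit}
The following statement is the counterpart of \cite[Theorem 6.2]{BE}.

\begin{thm}\label{thm:system}
Under the assumptions of this section, let $(\rho^\eps_1,\rho^\eps_2)$ be any weak measure solutions to \eqref{eq:nlis}. Every sequence $\eps\to0^+$ has a subsequence along which they converge narrowly, for every $t\in[0,T]$, to a weak solution of \eqref{eq:cds}.
\end{thm}

\begin{proof}
\emph{Step 1: the equation.} Proposition \ref{prop:system} and (F1) give a subsequence with a narrowly continuous limit $(\rho_1,\rho_2)$, and Lemma \ref{lem:key} applies to each species. In particular $v^\eps_j\to\rho_j$ in $L^2(Q)$, and hence also $U^\eps_{ij}*v^\eps_j\to\rho_j$ in $L^2(Q)$. Since the gradients are bounded, $q^\eps_i\rightharpoonup\sum_jA_{ij}\nabla\rho_j$ weakly in $L^2(Q)$. Identity \eqref{eq:mode} holds for $\rho^\eps_i$, with $V^\eps_i$ and $q^\eps_i$ in place of $V_\eps$ and $\nabla v^\eps$. We pass to the limit as before and obtain the weak formulation of \eqref{eq:cds}.

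\emph{Step 2: continuity in $\mP_2$.} For a narrowly continuous curve it suffices that the second moment be finite and continuous \cite[Proposition 7.1.5]{AGS}. We test with $\varphi_R=|x|^2/(1+|x|^2/R^2)$ and let $R\to\infty$. Note that $\varphi_R\uparrow|x|^2$, that $|\nabla\varphi_R|\le2|x|$, and that $\Delta\varphi_R\to2d$ boundedly.

If $A_{12},A_{21}>0$, then $\partial_t(A_{21}\rho_1+A_{12}\rho_2)=\Delta p$, where
\[
p=\tfrac12A_{21}A_{11}\rho_1^2+A_{12}A_{21}\rho_1\rho_2+\tfrac12A_{12}A_{22}\rho_2^2\in L^1(Q).
\]
Hence $A_{21}m_2(\rho_{1,t})+A_{12}m_2(\rho_{2,t})$ is finite and continuous in $t$. Both summands are lower semicontinuous, so both are continuous.

Otherwise, suppose by symmetry that $A_{21}=0$. Then $\partial_t\rho_2=\frac12A_{22}\Delta\rho_2^2$, and the same test shows that $m_2(\rho_{2,t})$ is finite and continuous. By \cite[Chapter 9]{Vaz}, this equation has a non-negative distributional solution $u\in C([0,T];L^1(\Rd))$ with datum $\rho_2^0$ and $\|u_t\|_\infty\le Ct^{-d/(d+2)}$. In particular $u\in L^2(Q)$, so $u=\rho_2$ by Lemma \ref{lem:unique}, after rescaling time. It follows that
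\[
\int_Q|x|^2\rho_2^2\,dx\,dt\le\int_0^T\|u_t\|_\infty\, m_2(\rho_{2,t})\,dt<\infty .
\]
The first equation can be written as $\partial_t\rho_1=\Delta\big(\frac12A_{11}\rho_1^2+A_{12}\rho_1\rho_2\big)-A_{12}\nabla\cdot(\rho_2\nabla\rho_1)$, and we have just shown that $|x|\rho_2|\nabla\rho_1|\in L^1(Q)$. Testing with $\varphi_R$ shows that $m_2(\rho_{1,t})$ is finite and continuous too.
\end{proof}

\section{Further remarks}\label{sec:final}

\subsection*{The role of the JKO scheme}
Take $A_{12}=A_{21}=0$ and $A_{11}=A_{22}=1$ in Section \ref{sec:systems}. Together with Lemma \ref{lem:unique}, this shows that Theorem \ref{thm:main} holds for \emph{every} weak measure solution when $\nabla V\in L^2(\Rd)$, with no use of Section \ref{sec:nlie} or of (F2). This covers all Lipschitz kernels satisfying \eqref{ass:V}, in particular the Gaussian and Morse kernels. The scheme is needed only when $\nabla V\notin L^2(\Rd)$, which the assumptions of \cite{BE} permit. In that case, like \cite{BE}, we make no claim about other weak measure solutions.

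\subsection*{Limits of the method}
Lemma \ref{lem:key} depends on the sign of the kernel and on Plancherel's theorem. It does not apply as it stands to sign-changing kernels or to exponents other than two, and it gives no rate of convergence.

\end{document}
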